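# Risk contagion in large asymptotically independent systems with a Gaussian copula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heavy-tailed risks joined by a Gaussian copula are asymptotically tail independent. For a fixed number of risks, the limit theory for the aggregate loss and for the *Marginal Expected Shortfall* (MES) of its components therefore ignores the correlations $\rho_{ij}$. We study when this is justified in systems of arbitrary size, and what replaces it. For every correlation matrix and portfolio we bound the expected shortfall above and below by explicit row sums, with constants independent of the dimension. For hierarchical matrices the bounds agree to logarithmic order. With equal weights and tail index $\alpha\ge2$, the independence approximation at total loss $s$ holds if the sums $\sum_{j\ne i}s^{(\rho_{ij})_+-1}$ are polynomially small. For hierarchical matrices it fails if they are polynomially large. This threshold does not involve $\alpha$. For Pareto margins and idiosyncratic variances bounded below, we also obtain exact asymptotics of the MES allocation on both sides of the threshold, uniformly in the dimension. The main tool is a moment inequality of real order for sums of correlated lognormal variables.

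*AMS subject classifications:* Primary 60G70, 60F10; secondary 60G15, 91G45.

*Keywords:* asymptotic tail independence, expected shortfall, Gaussian copula, heavy tails, high dimension, systemic risk.

## 1. Introduction

A measure of systemic risk describes one institution while the whole system is in distress [1]. The extreme value approach of Cai et al. [5] requires tail dependence. Das and Fasen [8] showed that the MES of a pair of risks can diverge polynomially even under asymptotic tail independence, so that weak dependence still matters. Their theory is bivariate, its MES part does not cover the Gaussian copula, and they propose groups of components as a further direction. In this paper we ask how much this weak dependence matters in a system of any size.

Let $Z_1,\dots,Z_n$ have a Gaussian copula with correlation matrix $\Sigma=(\rho_{ij})$ and a common tail $\overline F$, regularly varying with index $-\alpha<-1$. For positive weights with $\sum_iw_i=1$, put $X_i=w_iZ_i$ and $S=\sum_iX_i$.

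**Definition 1.1.** The *Marginal Expected Shortfall* and the *Marginal Mean Excess* of institution $i$ at the threshold $x$ are
$$\mathrm{MES}_i(x)=\mathbf E[X_i\mid S>x],\qquad \mathrm{MME}_i(x)=\mathbf E[(X_i-x)_+\mid S>x].$$
The *expected shortfall* of the system at level $p\in(0,1)$ is $\mathrm{ES}_p=\inf_v\{v+p^{-1}\mathbf E(S-v)_+\}$. If $S$ has a continuous distribution, then $\mathrm{ES}_p=\sum_i\mathrm{MES}_i(\mathrm{VaR}_{1-p}(S))$.

For a fixed system with $\rho_{ij}<1$ for $i\ne j$, it is known [2, 7] that as $x\to\infty$,
$$\Pr(S>x)\sim J(x):=\sum_i\overline F(x/w_i),\qquad \mathrm{MES}_i(x)\sim\frac{\alpha x}{\alpha-1}\,\frac{\overline F(x/w_i)}{J(x)}.\tag{1.1}$$
A crisis is then caused by one institution, and the correlations disappear. Finer results under asymptotic independence treat pairs [6, 15] or a fixed dimension [9, 10]. Results for growing $n$ concern default losses in factor models [11, 14], stationary sequences under anti-clustering conditions [17], or the Cauchy combination statistic under equicorrelation [19]. We know of no earlier result that says, for a general $\Sigma$, at which thresholds (1.1) becomes valid.

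We prove three results, all uniform in $n$, $w$ and $\Sigma$.

1. Theorem 3.1 bounds $\mathrm{ES}_p$ on both sides by explicit functionals of the pairwise correlations. For hierarchical matrices and every $\alpha>1$, it determines $\mathrm{ES}_p$ up to a factor $p^{o(1)}$.
2. Theorem 4.1 gives a pairwise criterion for (1.1). For equal weights and $\alpha\geq 2$ it reads
$$\max_i\sum_{j\ne i}s^{(\rho_{ij})_+-1}\le s^{-\delta},\qquad s=nx,$$
for some fixed $\delta>0$. It is sharp for hierarchical matrices.
3. Theorem 4.2 gives exact asymptotics whether or not this criterion holds. The capital allocation is the sum of a single-institution term and a systematic term, and crises that mix the two are negligible.

For example, with a common correlation $\rho\in(0,1)$ and Pareto margins, (1.1) sets in only at probabilities of about $n^{1-\alpha/(1-\rho)}$. For $n=100$, $\alpha=3$ and $\rho=1/2$ this number is $10^{-10}$.

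Section 2 contains the assumptions and the moment inequality. Section 3 treats the expected shortfall. Section 4 treats the MES and the MME and gives examples, and Section 5 concludes.

We write $x_+=\max(x,0)$, $\overline\Phi$ for the standard normal tail, $\mathbf E[Y;A]=\mathbf E[Y\mathbf 1_A]$, and
$$T(x)=\mathbf E[S;S>x],\qquad s_i=x/w_i,\qquad s=\min_is_i\ge x .$$
Constants $c,C>0$ may change from line to line. Constants and rates of convergence may depend on $F$ and on fixed parameters such as $\varepsilon,\delta,\sigma$, but **never on $n$, $w$ or $\Sigma$**.

## 2. Preliminaries

### 2.1. Assumptions

**Assumption A.**

- (A1) $F$ is continuous, $F(1)=0$, and $\overline F\in\mathcal{RV}_{-\alpha}$ with $\alpha>1$.
- (A2) $Z_i=f(G_i)$, where $f=F^{\leftarrow}\circ\Phi$ and $G\sim N(0,\Sigma)$. The correlation matrix $\Sigma$ may be singular.

The next assumption is used only for Theorem 4.2.

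**Assumption B.**

- (B1) $\log f$ is convex.
- (B2) For a fixed $\sigma>0$ we have $G_i=H_i+\sigma_i\xi_i$ with $\sigma_i\in[\sigma,1]$. The $\xi_i$ are iid standard normal and independent of the centered Gaussian vector $H$.

Pareto margins satisfy (B1), since $\overline\Phi$ is log-concave. Condition (B2) covers factor models with any number of factors and idiosyncratic variances at least $\sigma^2$. It holds whenever the smallest eigenvalue of $\Sigma$ is at least $\sigma^2$.

**Definition 2.1.** $\Sigma$ is *hierarchical* if $\rho_{ij}\ge0$ and $\rho_{ik}\ge\min(\rho_{ij},\rho_{jk})$ for all $i,j,k$.

These matrices describe nested sectors, as in the generalized random energy model [12]. For $q\in[0,1]$ the relation $\rho_{ij}\ge q$ is an equivalence relation, whose classes we call *$q$-blocks*. The matrices $(\mathbf 1\{\rho_{ij}\ge q\})$ are therefore positive semidefinite. Integrating in $q$, we can write $G=W(1)$, where $W$ is a centered Gaussian process with independent increments and
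$$\mathrm{Cov}(W_i(q),W_j(q))=\min(q,\rho_{ij}).\tag{2.1}$$

### 2.2. Regular variation and Gaussian inequalities

Under Assumption A, $\log f(g)\sim g^2/(2\alpha)$ as $g\to\infty$. Hence, for $0<a<\alpha<b$ and all $g\in\mathbb R$,
$$c\,e^{g_+^2/(2b)}\le f(g)\le C\,e^{g_+^2/(2a)}.\tag{2.2}$$
By Karamata's theorem [4], as $x\to\infty$,
$$\mathbf E(X_i-x)_+\sim\frac{x\overline F(s_i)}{\alpha-1},\qquad \mathbf E[X_i;X_i>x]\sim\frac{\alpha x\overline F(s_i)}{\alpha-1}.\tag{2.3}$$
We also use Potter's bounds, Bernstein's inequality, the estimate $ce^{-g^2/2}/(1+g)\le\overline\Phi(g)\le e^{-g^2/2}$ for $g\ge0$, and the following three results.

- **(N)** For nonnegative nondecreasing $g,h$ and $r=1+(\rho_{ij})_+$, we have $\mathbf E[g(G_i)h(G_j)]\le\|g(G_i)\|_r\|h(G_j)\|_r$. For $\rho_{ij}\ge0$ this is Nelson's hypercontractivity [18]. For $\rho_{ij}<0$ it follows from negative quadrant dependence.
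- **(E)** If $V$ is a convex function of a Gaussian vector, then $b\mapsto\Phi^{-1}(\Pr(V\le b))$ is concave (Ehrhard [13]).
- **(BE)** For independent centered $Y_k$ and $1\le\beta\le2$, we have $\mathbf E|\sum_k Y_k|^\beta\le2\sum_k\mathbf E|Y_k|^\beta$ (von Bahr and Esseen [3]).

### 2.3. A moment inequality

**Lemma 2.2.** *Let $Y$ be a centered Gaussian vector with covariance matrix $(C_{ij})$. For every real $\beta\ge2$, all $b_i>0$ and all $u\in\mathbb R^n$,*
$$\mathbf E\Big(\sum_ib_ie^{Y_i-C_{ii}/2}\Big)^\beta\le\sum_ib_i\Big(\sum_jb_j\,e^{\beta C_{ij}/2+u_j-u_i}\Big)^{\beta-1}.$$

For integer $\beta$ and $u=0$, this can be obtained by averaging over spanning trees and using Sidorenko's theorem on stars [20]. We need all real $\beta\geq2$. The proof combines Gaussian interpolation, as in Kahane [16], with an adaptive choice of $u$.

*Proof.* For $t\in[0,1]$ and $h,u\in\mathbb R^n$, define
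$$K_{ij}=e^{\beta(1-t)C_{ij}/2},\qquad d_i=\sum_jK_{ij}e^{h_j+u_j},\qquad B(t,h,u)=\sum_ie^{h_i-(\beta-1)u_i}d_i^{\beta-1}.$$
Set $P_{ij}=K_{ij}e^{h_j+u_j}/d_i$ and $\pi_i=e^{h_i-(\beta-1)u_i}d_i^{\beta-1}/B$. Thus $P$ is a stochastic matrix and $\pi$ is a probability vector.

**Step 1.** Consider the operator
$$\mathcal L=\partial_t+\tfrac12\sum_{k,l}C_{kl}\partial_{h_k}\partial_{h_l}-\tfrac12\sum_kC_{kk}\partial_{h_k}.$$
In the variables $z_k=e^{h_k}$ it equals $\partial_t+\frac12\sum_{k,l} C_{kl}z_kz_l\partial_{z_k}\partial_{z_l}$. Put
$$I_1=\sum_{i,j}\pi_iP_{ij}C_{ij},\qquad I_2=\sum_{i,j,k}\pi_iP_{ij}P_{ik}C_{jk}.$$
The time derivative contributes $-\frac12\beta(\beta-1)I_1B$. Since $d_i$ is linear in $z$, the remaining part contributes $(\beta-1)I_1B+\frac12(\beta-1)(\beta-2)I_2B$. Therefore
$$\mathcal LB=\tfrac12(\beta-1)(\beta-2)(I_2-I_1)B.$$

**Step 2.** The function $u\mapsto B$ is unchanged when a constant is added to all $u_i$, and it tends to infinity with $\max_{i,j}(u_j-u_i)$. So it attains its minimum $V(t,h)$. At a minimizer,
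$$0=\partial_{u_k}B=(\beta-1)B\,\big((\pi P)_k-\pi_k\big),$$
so $\pi$ is stationary for $P$.

The matrix $P$ has positive entries and is reversible with respect to $(e^{h_i+u_i}d_i)_i$. Hence $\pi_iP_{ij}$ is a positive multiple of $e^{h_i+u_i}K_{ij}e^{h_j+u_j}$. By the Schur product theorem $K$ is positive semidefinite. Thus $P$ is self-adjoint on $\ell^2(\pi)$ with spectrum in $[0,1]$. Writing $C_{ij}=\sum_kc_k(i)c_k(j)$, we obtain
$$I_2-I_1=\sum_k\big(\|Pc_k\|_\pi^2-\langle c_k,Pc_k\rangle_\pi\big)\le0 .$$
So $\mathcal LB\le0$ at a minimizing $u$.

**Step 3.** The derivatives of $\log B$ in $(t,h)$ of orders one to three are bounded uniformly in $(t,h,u)$. Let $\Delta$ be Gaussian with mean $(-C_{ii}/(2m))_i$ and covariance $(C_{ij}/m)$. Freeze $u$ at a minimizer for $(t,h)$. For $t\le1-1/m$, Taylor's formula and Step 2 give
$$\mathbf E\,V(t+1/m,h+\Delta)\le\mathbf E\,B(t+1/m,h+\Delta,u)\le(1+\Theta m^{-3/2})V(t,h).$$
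Here $\Theta$ may depend on $\beta$ and the covariance matrix, but not on $t,h,m$. Iterate $m$ times from $t=0$, $h=(\log b_i)_i$, and let $m\to\infty$. This gives
$$\mathbf E\,V\big(1,(\log b_i+Y_i-C_{ii}/2)_i\big)\le V\big(0,(\log b_i)_i\big).$$
By Hölder's inequality, $V(1,h)\ge(\sum_i e^{h_i})^\beta$. Finally, $V(0,(\log b_i)_i)\le B(0,(\log b_i)_i,u)$ for every $u$, and this is the asserted bound. $\square$

## 3. The expected shortfall of the system

For a matrix $\kappa=(\kappa_{ij})$ of exponents, define
$$\Psi_\kappa(p)=\inf_{y\in[1,\infty)^n}\Big\{\max_i\sum_jw_jy_i^{\kappa_{ij}}+\frac1p\sum_iw_iy_i^{1-\alpha}\Big\}.$$
One may read $y_i$ as the loss of institution $i$ at which the system is in distress, and the row sum as the system loss that goes with it. We use the exponents
$$\kappa^-_{ij}=(\rho_{ij})_+^2,\qquad \kappa^+_{ij}=\kappa_\alpha(\rho_{ij}),\qquad \kappa_a(\rho)=\max\Big\{\rho_+,\;1+a-\frac{2a}{1+\rho_+}\Big\}.$$
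Note that $\kappa_\alpha(1)=1$, and that $\kappa_\alpha(\rho)=\rho_+$ whenever $\alpha\ge1+\rho$. In particular, $\kappa^+_{ij}=(\rho_{ij})_+$ if $\alpha\ge2$. For $\rho\ge0$ the second term of $\kappa_\alpha$ is $1+\alpha-\alpha_0$, where $\alpha_0=2\alpha/(1+\rho)$ is the index of hidden regular variation used in [8].

**Theorem 3.1.** *Let Assumption A hold and let $\varepsilon>0$. There is a constant $C=C(F,\varepsilon)$ such that the following holds for all $n$, $w$ and $p\in(0,1)$.*

*(a) For every correlation matrix,*
$$C^{-1}p^{\varepsilon}\,\Psi_{\kappa^-}(p)\le \mathrm{ES}_p\le Cp^{-\varepsilon}\,\Psi_{\kappa^+}(p).$$

*(b) For every hierarchical correlation matrix,*
$$C^{-1}p^{\varepsilon}\,\Psi_{\Sigma}(p)\le \mathrm{ES}_p\le Cp^{-\varepsilon}\,\Psi_{\Sigma}(p).$$

The proof rests on two propositions.

**Proposition 3.2.** *Let $a>1$, $\varepsilon>0$ and $U_i=\exp((G_i)_+^2/(2a))$. Suppose that either (i) $\kappa_{ij}=\kappa_a(\rho_{ij})$, or (ii) $\Sigma$ is hierarchical and $\kappa_{ij}=\rho_{ij}$. Let $A_i>0$ and $y_i\ge1$ satisfy*
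$$A_i\,y_i^{\varepsilon}\sum_jw_jy_i^{\kappa_{ij}}\le x\qquad\text{for all }i.$$
*Then, with $C=C(a,\varepsilon)$,*
$$\mathbf E\Big(\sum_iw_iA_iU_i-Cx\Big)_+\le C\sum_iw_iA_i\,y_i^{1-a+\varepsilon}.$$

*Proof.* **Step 1.** Put $L_i=\log y_i$, $\ell_i=1+L_i$, $v_i=w_iA_i\ell_i$ and $m=\lceil2/\varepsilon\rceil$. Let $\lambda$ be the largest eigenvalue of the matrix
$$\Gamma_{ij}=\sqrt{v_iv_j}\,(y_iy_j)^{(\kappa_{ij}+1/m)/2}.$$
By the inequality of arithmetic and geometric means, for $r\in\mathbb R^n$,
$$r^\top\Gamma r\le\sum_ir_i^2A_i\ell_i\sum_jw_jy_i^{\kappa_{ij}+1/m}\le Cx|r|^2 .$$
So $\lambda\le Cx$. The test vector $r_i=\sqrt{v_i}$ shows that $\sum_i v_i\le\lambda$. With $R=\sum_iv_iy_i^{1-a}$, it suffices to prove
$$\mathbf E\Big(\sum_iw_iA_iU_i-C\lambda\Big)_+\le CR.$$

**Step 2.** Let $t_*=1$ in case (i) and $t_*=\sqrt2$ in case (ii). For $0<t\le t_*$, put $\beta=2/t^2$ and
$$S_t=\sum_iv_ie^{t\sqrt{L_i}G_i-at^2L_i/2}=\sum_ib_ie^{t\sqrt{L_i}G_i-t^2L_i/2},\qquad b_i=v_iy_i^{(1-a)/\beta}.$$
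We claim that, uniformly in $t$,
$$\mathbf ES_t^\beta\le C\lambda^{\beta-1}R.\tag{3.1}$$

First let $t\le1$, so that $\beta\geq2$. Apply Lemma 2.2 with $Y_i=t\sqrt{L_i}G_i$ and $e^{u_j}=r_j\sqrt{v_j}/b_j$, where $r$ is the positive Perron eigenvector of $\Gamma$. We have
$$\beta C_{ij}/2=\rho_{ij}\sqrt{L_iL_j}\le\kappa_{ij}(L_i+L_j)/2 .$$
The inner sum in the lemma is therefore at most $\lambda b_i/v_i$. Hence
$$\mathbf ES_t^\beta\le\lambda^{\beta-1}\sum_i b_i^\beta v_i^{1-\beta}=\lambda^{\beta-1}R.$$

Now let $1<t\le\sqrt2$ in case (ii), so that $1\le\beta<2$. With $W$ from (2.1), consider the martingales
$$S_B(q)=\sum_{j\in B}b_je^{t\sqrt{L_j}W_j(q)-t^2L_jq/2},\qquad B\subseteq\{1,\dots,n\}.$$
Minkowski's and Hölder's inequalities give
$$\mathbf ES_B(q)^\beta\le\Big(\sum_{j\in B}b_jy_j^{q(\beta-1)/\beta}\Big)^\beta\le\Big(\sum_{j\in B}v_jy_j^{1-a}\Big)\Big(\sum_{j\in B}v_jy_j^q\Big)^{\beta-1}.\tag{3.2}$$
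For $q=0$ and the full set, this is at most $\lambda^{\beta-1}R$.

Fix $q\in\{0,1/m,\dots,1-1/m\}$ and let $B$ run through the classes of the relation $\rho_{ij}>q$. Testing $\Gamma$ on the vector $(v_jy_j^{q+1/m})^{1/2}\mathbf 1\{j\in B\}$ gives $\sum_{j\in B}v_jy_j^{q+1/m}\le\lambda$. Given $W(q)$, the increments $S_B(q+1/m)-S_B(q)$ are independent and centered. By (BE) and (3.2), the $\beta$-th absolute moment of their sum is at most $8\lambda^{\beta-1}R$. Adding the $m$ increments to the initial value proves (3.1).

Since $(z-\lambda)_+\le z^\beta/\lambda^{\beta-1}$ for $z\ge0$, we conclude that
$$\mathbf E(S_t-\lambda)_+\le CR,\qquad 0<t\le t_*.\tag{3.3}$$

**Step 3.** We split each $U_i$ according to the value of $G_i$.

- The terms with $G_i\le0$ add up to at most $\sum_i v_i\le\lambda$.
- Since $\Pr(U_i>z)\le z^{-a}$, the terms with $U_i>y_i$ have total expectation at most $CR$.
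- If $0<G_i\le at_*\sqrt{L_i}$, put $t_0=G_i/(a\sqrt{L_i})\in(0,t_*]$. Then
$$\int_0^{t_*}e^{t\sqrt{L_i}G_i-at^2L_i/2}\,dt=U_i\int_0^{t_*}e^{-aL_i(t-t_0)^2/2}\,dt\ge cU_i/\ell_i .$$
These terms add up to at most $C\int_0^{t_*}S_t\,dt$, which is controlled by (3.3) and Jensen's inequality.

This covers all values of $G_i$, except in case (i) with $a<2$. There the range $y_i^{a/2}<U_i\le y_i$ remains.

**Step 4.** In that case let $V_i=\min(U_i,y_i)\mathbf 1\{U_i>y_i^{a/2}\}$, a nondecreasing function of $G_i$. For $\nu=1+(\rho_{ij})_+$, integrating the tail bound gives
$$\mathbf EV_i^\nu\le2\ell_i\max\{y_i^{a(\nu-a)/2},\,y_i^{\nu-a}\}.$$
If $\nu\le a$, then $a(\nu-a)/\nu\le\nu-a\le1-a+\kappa_{ij}$. If $\nu>a$, then $2(\nu-a)/\nu\le1-a+\kappa_{ij}$. In both cases
$$\|V_i\|_\nu\le2\ell_i\,y_i^{(1-a+\kappa_{ij})/2}.$$
By (N), with $r_i=(v_iy_i^{1-a})^{1/2}$,
$$\mathbf E\Big(\sum_iw_iA_iV_i\Big)^2\le4\,r^\top\Gamma r\le4\lambda R.$$
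The inequality $(z-\lambda)_+\le z^2/(4\lambda)$ completes the proof. $\square$

**Proposition 3.3.** *Let Assumption A hold and let $\varepsilon>0$. Suppose that either (i) $\kappa=\kappa^-$, or (ii) $\Sigma$ is hierarchical and $\kappa=\Sigma$. There is a constant $C_0=C_0(F,\varepsilon)\geq1$ with the following property. If $y_i\ge1$ and $\sum_jw_jy_i^{\kappa_{ij}}\ge C_0y_i^\varepsilon x$ for all $i$ in a set $I$, then*
$$T(x)\ge c\sum_{i\in I}w_iy_i^{1-\alpha-\varepsilon}.$$

*Proof.* Put $b=\alpha+\varepsilon/2$.

(i) Fix $i\in I$ and condition on $G_i=g\ge u:=\sqrt{2b\log y_i}$. By (2.2), each inequality $Z_j\ge cy_i^{\kappa_{ij}}$ has conditional probability at least $1/2$. Indeed, it holds if $G_j\ge\rho_{ij}g$, and it always holds if $\rho_{ij}\le0$. Thus $S$ dominates a variable with values in $[0,D]$ and conditional mean at least $D/2$, where $D=c\sum_jw_jy_i^{\kappa_{ij}}$. Such a variable exceeds $D/4$ with probability at least $1/3$. For large $C_0$ we have $D/4\ge x$, so
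$$\mathbf E[Z_i;S>x]\ge c\,y_i\overline\Phi(u)\ge c\,y_i^{1-\alpha-\varepsilon}.$$
Multiply by $w_i$ and sum over $I$.

(ii) Let $m=\lceil1/\varepsilon\rceil$, and write $w(B)=\sum_{j\in B}w_j$ and $X_B=\sum_{j\in B}X_j$. Round each $\rho_{ij}$ down to a multiple of $1/m$. This shows that for each $i\in I$ there is $q(i)\in\{0,1/m,\dots,1\}$ whose block $B\ni i$ satisfies
$$w(B)\,y_i^{q(i)}\ge C_0x/(m+1).$$
Fix $q$ and a $q$-block $B$ containing some $i\in I$ with $q(i)=q$. Let $y$ be the smallest of the corresponding $y_i$.

On $B$ we have $W_j(q)=\sqrt q\,\xi$ for a single standard normal variable $\xi$. By (2.2) and the inequality $g_+^2/(2b)\ge tg-bt^2/2$, for $j\in B$ and $t\ge0$,
$$\mathbf E[Z_j\mid\xi]\ge c\,e^{t\sqrt q\,\xi-(b-1+q)t^2/2}.$$
Take $t^2=2q\log y/(b-1+q)$. Then the right side is at least $cy^q$ whenever $\xi\ge h:=\sqrt{2(b-1+q)\log y}$. For large $C_0$, Jensen's inequality gives
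$$\mathbf E(X_B-x)_+\ge\big(c\,w(B)y^q-x\big)\overline\Phi(h)\ge c\,w(B)\,y^{1-\alpha-\varepsilon}.$$
The $q$-blocks are disjoint, so $T(x)\ge\mathbf E(S-x)_+\ge\sum_B\mathbf E(X_B-x)_+$. Averaging over the $m+1$ values of $q$ gives the claim. $\square$

**Proof of Theorem 3.1.** Put $\bar y=p^{-1/(\alpha-1)}$ and let $\eta>0$ be small.

*Upper bounds.* Let $\kappa=\kappa^+$ in (a) and $\kappa=\Sigma$ in (b). Replacing each $y_i$ by $\min(y_i,\bar y)$ at most doubles the expression in the definition of $\Psi_\kappa$, since its first term is at least one. So assume $y_i\le\bar y$, and call that first term $D$.

Take $a=\alpha-\eta$, and note that $\kappa_a\le\kappa_\alpha+\eta$. By (2.2), $S\le C\sum_i w_iU_i$. Proposition 3.2, with $A_i=1$, $\varepsilon=\eta$ and $x=\bar y^{2\eta}D$, yields
$$\mathrm{ES}_p\le C\bar y^{2\eta}\Big(D+p^{-1}\sum_iw_iy_i^{1-\alpha}\Big).$$

*Lower bounds.* Let $\kappa=\kappa^-$ in (a) and $\kappa=\Sigma$ in (b), and put $x=\mathrm{ES}_p\ge1$. Since $\Pr(S>x)\le p$, we have $T(x)\le px$. Let $y_i$ be the minimum of $\bar y$ and the solution $y\geq1$ of
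$$\sum_jw_jy^{\kappa_{ij}}=C_0\bar y^\eta x.$$
Proposition 3.3 with $\varepsilon=\eta$ applies to $I=\{i:y_i<\bar y\}$ and gives $\sum_{i\in I}w_iy_i^{1-\alpha}\le C\bar y^\eta px$. The other indices contribute at most $p$. Hence $\Psi_\kappa(p)\le C\bar y^\eta x$.

Choosing $2\eta\le\varepsilon(\alpha-1)$ finishes the proof. $\square$

## 4. Asymptotic behavior of the MES and the MME

### 4.1. The threshold for the independence approximation

Define the *contagion numbers*
$$R_i^\kappa(x)=\frac1x\sum_{j\ne i}w_js_i^{\kappa_{ij}}.$$
For equal weights, $R_i^\kappa(x)=\sum_{j\ne i}(nx)^{\kappa_{ij}-1}$.

**Theorem 4.1.** *Let Assumption A hold, fix $\delta\in(0,1)$, and put $\pi_i=\overline F(s_i)/J(x)$. As $x\to\infty$, the following hold uniformly over the systems described.*

*(a) If $R_i^{\kappa^+}(x)\le s_i^{-\delta}$ for all $i$, then*
$$\Pr(S>x)\sim J(x),\qquad \sum_i\Big|\mathrm{MES}_i(x)-\frac{\alpha x\,\pi_i}{\alpha-1}\Big|=o(x),\qquad \mathrm{MME}_i(x)\sim\frac{x\,\pi_i}{\alpha-1}.$$
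*In particular, $T(x)\sim\frac{\alpha}{\alpha-1}xJ(x)$.*

*(b) Suppose that $R_i^{\kappa^-}(x)\ge s_i^{\delta}$ for all $i$, or that $\Sigma$ is hierarchical and $R_i^{\Sigma}(x)\ge s_i^\delta$ for all $i$. Then $T(x)/(xJ(x))\to\infty$.*

If $\Sigma$ is hierarchical and $\alpha\ge1+\max_{i\ne j}\rho_{ij}$, then $\kappa^+=\Sigma$. The two parts then involve the same contagion numbers, and these do not depend on $\alpha$.

*Proof.* (a) Put $\eta=\delta/(8\alpha)$. Call $i$ *large* if $Z_i>s_i^{1-\eta}$. Let $N$ be the number of large indices, and let $S'$ be the sum of the remaining $X_i$.

**Step 1.** We show that for each fixed $\varepsilon>0$,
$$\mathbf E(S'-\varepsilon x)_+=o(xJ(x)).\tag{4.1}$$
Let $\gamma=\delta/2$ and $a=\alpha+\gamma$, and take $0<\zeta<\delta/4$ with $(a+1)\zeta\le\eta\gamma/2$. Put $\omega=(1-\eta)(\gamma+\zeta)/a$, so that $\omega+\zeta<\delta$. Define $U_i$ with this $a$. By (2.2), $Z_i^{(\alpha-\zeta)/a}\le CU_i$. Hence
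$$Z_i\mathbf 1\{Z_i\le s_i^{1-\eta}\}\le A_iU_i,\qquad A_i=Cs_i^\omega.$$
Take $y_i=s_i^{1-\zeta-\omega}$. Since $\kappa_a\le\kappa_\alpha$, separating the term $j=i$ gives
$$A_iy_i^{\zeta/2}\sum_jw_jy_i^{\kappa_a(\rho_{ij})}\le Cx\big(s_i^{-\zeta/2}+s_i^{\omega+\zeta-\delta}\big)=o(x).$$
Proposition 3.2 now bounds the left side of (4.1) by
$$C\sum_iw_is_i^{\omega+(1-a)(1-\zeta-\omega)+\zeta/2}\le Cx\sum_is_i^{-\alpha-\eta\gamma/2}=o(xJ(x)).$$

**Step 2.** For large $x$ we have $\overline F(s_i^{1-\eta})\le s_i^{-\alpha+2\alpha\eta}$. The definition of $\kappa^+$ gives
$$-\frac{\alpha}{1+(\rho_{ij})_+}\le\frac{\kappa^+_{ij}-1-\alpha}{2}.$$
Using (N), the identity $(s_is_j)^{-1/2}=\sqrt{w_iw_j}/x$, and the inequality of means, we obtain
$$\mathbf E[N(N-1)]\le\frac1x\sum_{i\ne j}\sqrt{w_iw_j}\,(s_is_j)^{(\kappa^+_{ij}-\alpha)/2+2\alpha\eta}\le\sum_is_i^{-\alpha+4\alpha\eta}R_i^{\kappa^+}(x)=o(J(x)).$$

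**Step 3.** Bonferroni's inequality gives $\Pr(S>x)\ge J(x)-\mathbf E[N(N-1)]$. In the other direction,
$$\Pr(S>x)\le J((1-2\varepsilon)x)+\Pr(S'>2\varepsilon x)+\Pr(N\ge2),$$
$$(S-x)_+\le(S'-\varepsilon x)_++\sum_i\big(X_i-(1-\varepsilon)x\big)_++x(N-1)_+ .$$
Apply Steps 1 and 2 and (2.3), and let $\varepsilon\downarrow0$. This gives $\Pr(S>x)\sim J(x)$ and
$$T(x)\le(1+o(1))\sum_i\mathbf E[X_i;X_i>x].$$
Each difference $\mathbf E[X_i;S>x]-\mathbf E[X_i;X_i>x]$ is nonnegative, so their sum is $o(xJ(x))$. With (2.3), this proves the statement on the MES. The last statement follows from $\mathrm{MME}_i(x)=\mathbf E(X_i-x)_+/\Pr(S>x)$.

(b) Take $y_i=s_i^{1-\delta/2}$. Then $\sum_jw_jy_i^{\kappa_{ij}}\ge s_i^{\delta/2}x$. For small $\varepsilon$ and large $x$, Proposition 3.3 gives
$$T(x)\ge c\sum_iw_is_i^{(1-\delta/2)(1-\alpha-\varepsilon)}.$$
The exponent exceeds $1-\alpha$ when $\varepsilon$ is small, and the claim follows. $\square$

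### 4.2. Exact asymptotics on both sides of the threshold

Under Assumption B, define the *systematic losses*
$$M_i=\mathbf E[X_i\mid H]=w_im_i(H_i),\qquad m_i(h)=\mathbf Ef(h+\sigma_i\xi_i),\qquad M=\sum_iM_i .$$
Replacing $S$ by $M$ is the usual approximation for infinitely granular portfolios [21]. The next theorem shows that this approximation and (1.1) simply add.

**Theorem 4.2.** *Let Assumptions A and B hold. As $x\to\infty$, uniformly in $n$, $w$ and $\Sigma$,*
$$\sum_i\Big|\mathbf E[X_i;S>x]-\mathbf E[M_i;M>x]-\mathbf E[X_i;X_i>x]\Big|=o(T(x))$$
*and*
$$\Pr(S>x)=\Pr(M>x)+J(x)+o(T(x)/x).$$

*Proof.* Write $J=J(x)$ and $\tau=\mathbf E[M;M>x]+xJ$. For large $x$ we have $J\ge s^{-\alpha-1}$. Put
$$\Delta=x\Big|\mathbf 1_{\{S>x\}}-\mathbf 1_{\{M>x\}}-\sum_i\mathbf 1_{\{X_i>x\}}\Big|+\sum_iX_i\big|\mathbf 1_{\{S>x\}}-\mathbf 1_{\{M>x\}}-\mathbf 1_{\{X_i>x\}}\big|.$$
It suffices to prove $\mathbf E\Delta=o(\tau)$. Indeed, $\mathbf E[X_i;M>x]=\mathbf E[M_i;M>x]$, and by (2.3) the quantities $T(x)$ and $\tau$ are then of the same order.

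**Step 1: the tail of $M$ cannot drop abruptly.** Fix $K>1$. We show that for large $x$ and $x/K\le u\le v\le Kx$,
$$\Pr(M>u)\le s^{C\log(v/u)/\log x}\Pr(M>v)+s^{-\alpha-2}.\tag{4.2}$$
We may assume $\Pr(M>u)>s^{-\alpha-2}$. Sums and mixtures of log-convex functions are log-convex, so $\log M$ is a convex function of $H$. It is then nonconstant, and hence unbounded.

By (E), the function $\psi(b)=\Phi^{-1}(\Pr(\log M\le b))$ is concave. By Markov's inequality it is nonnegative at $b=\log(2\mathbf EZ_1)$. Therefore
$$\psi(\log v)\le\Big(1+\frac{2\log(v/u)}{\log x}\Big)\psi(\log u).$$
Moreover, $\psi(\log u)^2\le2(\alpha+2)\log s$. The normal hazard rate at $z\ge0$ is at most $1+z$. Integrating it from $\psi(\log u)$ to $\psi(\log v)$ gives (4.2).

**Step 2: given $H$, large losses carry a small part of the mean.** Define $u(z)$ by $\overline\Phi(u(z))=\overline F(z)$, so that $u(z)^2\sim2\alpha\log z$. Fix $\gamma>0$ with $1-3\gamma/(2\sigma^2)>1/\alpha$.

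Write $u=u(z)$ and $u'=(1-\gamma)u$, and let $h\le(1-\sigma_i^2+\gamma)u$. We have $m_i(h)\ge f(u')\overline\Phi((u'-h)/\sigma_i)$, and the function $e^{g^2/2}\overline\Phi(g)$ is decreasing. Hence
$$\frac{z\Pr(Z_i>z\mid H_i=h)}{m_i(h)}\le\frac{z}{f(u')}\exp\Big(-\frac{(u-h)^2-(u'-h)^2}{2\sigma_i^2}\Big)\le\exp\Big(-\gamma u^2\Big(1-\frac{3\gamma}{2\sigma^2}-\frac1\alpha+o(1)\Big)\Big).$$
For large $z$ this is at most $z^{-c_1}$, for some $c_1>0$. The condition on $h$ remains true when $z$ increases. Integrating over larger thresholds therefore gives
$$\mathbf E[Z_i;Z_i>z\mid H_i=h]\le Cz^{-c_1}m_i(h)\qquad\text{for }h\le(1-\sigma_i^2+\gamma)u(z).\tag{4.3}$$

Larger values of $H_i$ are unlikely even when $Z_i>z$. To see this, write $H_i=(1-\sigma_i^2)G_i+\sigma_i(1-\sigma_i^2)^{1/2}\xi'$ with $\xi'$ standard normal and independent of $G_i$. Then
$$\Pr\big(G_i>u,\;H_i>(1-\sigma_i^2+\gamma)u\big)\le\overline\Phi((1+\gamma/2)u)+\overline\Phi(u)\overline\Phi(\gamma u/2)\le2e^{-(1+\gamma^2/4)u^2/2}.$$
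Apply Hölder's inequality with an exponent slightly below $\alpha$. For some $c_2>0$ and all large $z$,
$$\mathbf E\big[Z_i;\,Z_i>z,\;H_i>(1-\sigma_i^2+\gamma)u(z)\big]\le z^{1-\alpha-c_2}.\tag{4.4}$$

**Step 3: a decomposition.** Let $0<\eta\le1/2$ and $z_i=s_is^{-\eta}\ge s^{1/2}$. Write $S=S_0+S_1+S_2$, where

- $S_0$ collects the terms with $Z_i\le z_i$, that is, $X_i\le xs^{-\eta}$;
- $S_1$ collects the terms with $Z_i>z_i$ and $H_i\le(1-\sigma_i^2+\gamma)u(z_i)$, and $N$ denotes their number;
- $S_2$ collects the rest.

By (4.3) and (4.4), there is $c_3>0$ such that for every sufficiently small $\eta$ and all large $x$,
$$\mathbf E[S_1\mid H]\le s^{-c_3}M,\qquad \mathbf ES_2\le s^{-c_3}xJ.\tag{4.5}$$
Fix such an $\eta$ with $(\alpha+2)\eta<c_3$. Every term of $S_1+S_2$ exceeds $xs^{-\eta}$. Thus $\Pr(S_2>0)=o(J)$, and
$$\Lambda:=\mathbf E[N\mid H]\le s^{\eta-c_3}M/x.$$
Potter's bounds give $\mathbf E\Lambda\le2s^{(\alpha+1)\eta}J$. By conditional independence,
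$$\mathbf E[N(N-1);M\le x]\le\mathbf E[\Lambda^2;M\le x]=o(J).\tag{4.6}$$

Put $\theta=s^{-\eta/3}$. Given $H$, the sum $S_0$ has independent terms in $[0,xs^{-\eta}]$ and mean at most $M$. By (4.5), this mean is at least $(1-\theta)M-\theta x$, except on an event of probability $o(J)$. Since $\theta^2s^\eta=s^{\eta/3}$, Bernstein's inequality gives, with exponentially small conditional errors,
$$\Pr\big(S_0\le x,\;M>(1+5\theta)x\big)=o(J),\qquad \mathbf E\big[S_0;\,S_0>M+\theta x,\;M\le x\big]=o(xJ).\tag{4.7}$$

**Step 4: four ranges of $M$.** Fix $\varepsilon\in(0,1/4)$.

*On $\{M>(1+5\theta)x\}$* we have $\Delta\le2(x\mathbf 1_{\{S_0\le x\}}+S_1+S_2)$. By (4.5) and (4.7), the contribution to $\mathbf E\Delta$ is $o(\tau)$.

*On $\{|M-x|\le5\theta x\}$* we have $\Delta\le2(x+S)$, whose conditional mean is at most $6x$. Since $\theta\log s\to0$, (4.2) shows that this event has probability $o(\tau/x)$.

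*On $\{\varepsilon x<M<(1-5\theta)x\}$* we have
$$\Delta\le2S\mathbf 1_{\{S>x\}}\le2S_0\mathbf 1_{\{S_0>x\}}+4s^\eta(S_1+S_2).$$
By (4.2), $x\Pr(M>\varepsilon x)\le s^{o(1)}\tau$. By (4.5) and (4.7), the contribution is at most $s^{\eta-c_3+o(1)}\tau+o(\tau)=o(\tau)$.

*On $\{M\le\varepsilon x\}$* consider the event $\mathcal G=\{S_0\le2\varepsilon x,\ S_2=0,\ N\le1\}$. On $\mathcal G$,
$$\Delta\le2\varepsilon x\sum_i\mathbf 1_{\{X_i>x\}}+3x\sum_i\mathbf 1_{\{(1-2\varepsilon)x<X_i\le x\}}.$$
For large $x$ the right side has expectation at most $C\varepsilon xJ$, with $C$ independent of $\varepsilon$. Off $\mathcal G$,
$$\Delta\le4x+2xN(N-1)+2S_2+S_0\mathbf 1_{\{S_0>2\varepsilon x\}}.$$
By (4.5)–(4.7), $\Pr(\mathcal G^c,M\le\varepsilon x)=o(J)$, and this part contributes $o(xJ)$.

Altogether $\limsup\mathbf E\Delta/\tau\le C\varepsilon$. Letting $\varepsilon\downarrow0$ completes the proof. $\square$

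### 4.3. Illustrative models and examples

**Example 4.3 (One factor).** Let $\overline F(z)=z^{-\alpha}$, $w_i=1/n$ and $\rho_{ij}=\rho\in(0,1)$ for $i\ne j$. Take $H_i=\sqrt\rho\,\xi$ with a single standard normal factor $\xi$. Then $M=m_1(\sqrt\rho\,\xi)$ does not depend on $n$. Put $A=\alpha-1+\rho$ and $\vartheta=\rho/A<1/\alpha$.

Since $f(g)\sim(\sqrt{2\pi}\,g)^{1/\alpha}e^{g^2/(2\alpha)}$, Laplace's method gives
$$m_1(h)\sim\sqrt{\alpha/A}\,\big(\sqrt{2\pi}\,\alpha h/A\big)^{1/\alpha}e^{h^2/(2A)}.$$
Hence, as $p\downarrow0$,
$$\mathrm{VaR}_{1-p}(M)\sim v(p):=(\alpha/A)^{\frac12+\frac1\alpha}\rho^{\frac1{2\alpha}}\big(4\pi\log(1/p)\big)^{\frac12(\frac1\alpha-\vartheta)}p^{-\vartheta}.$$
The tail of $M$ is regularly varying with index $-1/\vartheta$. Theorem 4.2 therefore yields, uniformly in $n$,
$$\Pr(S>x)\sim\Pr(M>x)+n^{1-\alpha}x^{-\alpha}\qquad(x\to\infty).$$
The two terms cross, up to logarithmic factors, at the total loss $nx=n^{1/(1-\rho)}$. This corresponds to the level $p_n=n^{1-\alpha/(1-\rho)}$. For fixed $\delta\in(0,1)$ and $p\downarrow0$, symmetry gives
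$$\mathbf E\big[Z_i\mid S>\mathrm{VaR}_{1-p}(S)\big]\sim\begin{cases}\dfrac{v(p)}{1-\vartheta},& p\ge p_n^{1-\delta},\\[2mm] \dfrac{\alpha}{\alpha-1}\,n^{1/\alpha-1}p^{-1/\alpha},& p\le p_n^{1+\delta}.\end{cases}$$
An extrapolation with the exponent $\vartheta$, fitted above $p_n$, thus underestimates the MES far below $p_n$.

**Example 4.4 (Nested sectors).** Take equal weights. Suppose each institution lies in nested sectors of sizes $1=n_0<n_1<\dots<n_k=n$, with $k$ fixed. Two institutions whose smallest common sector has size $n_l$ have correlation $\rho_l$, where $1=\rho_0>\rho_1>\dots>\rho_k\ge0$.

Every row sum is comparable to $\max_l(n_l/n)y^{\rho_l}$, and a common value of $y$ is optimal in $\Psi_\Sigma$. Theorem 3.1(b) gives, uniformly in the sector sizes,
$$\mathrm{ES}_p=p^{o(1)}\max_{0\le l\le k}\Big(\frac{n_l}{n}\Big)^{\frac{\alpha-1}{\alpha-1+\rho_l}}p^{-\frac{\rho_l}{\alpha-1+\rho_l}}.$$
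For $\alpha\ge2$, Theorem 3.1(a) shows that the same expression is an upper bound for every correlation matrix whose rows are rearrangements of these rows. Nested sectors are thus the worst way to arrange a given profile of correlations, up to a factor $p^{o(1)}$.

## 5. Conclusion

Under a Gaussian copula, asymptotic tail independence justifies the independence approximation only beyond a threshold that grows with the system. Pairwise correlations bound this threshold, and they determine its exponent for nested sectors. Under Assumption B, the remaining part of the capital allocation is exactly the systematic one.

For a general correlation matrix, Theorem 3.1(a) leaves a gap between the exponents $\kappa^-$ and $\kappa^+$. Theorem 4.2 still applies there under Assumption B, but it does not evaluate the tail of $M$. Making that tail explicit, and estimating the MES across the threshold from data, are natural next problems.

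## References

[1] V. V. Acharya, L. H. Pedersen, T. Philippon and M. Richardson. Measuring systemic risk. *Rev. Financ. Stud.* 30:2–47, 2017.

[2] A. V. Asimit, E. Furman, Q. Tang and R. Vernic. Asymptotics for risk capital allocations based on conditional tail expectation. *Insurance Math. Econom.* 49:310–324, 2011.

[3] B. von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. *Ann. Math. Statist.* 36:299–303, 1965.

[4] N. H. Bingham, C. M. Goldie and J. L. Teugels. *Regular Variation*. Cambridge University Press, 1989.

[5] J.-J. Cai, J. H. J. Einmahl, L. de Haan and C. Zhou. Estimation of the marginal expected shortfall: the mean when a related variable is extreme. *J. R. Stat. Soc. B* 77:417–442, 2015.

[6] J.-J. Cai and E. Musta. Estimation of the marginal expected shortfall under asymptotic independence. *Scand. J. Stat.* 47:56–83, 2020.

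[7] Y. Chen and K. C. Yuen. Sums of pairwise quasi-asymptotically independent random variables with consistent variation. *Stoch. Models* 25:76–89, 2009.

[8] B. Das and V. Fasen. Risk contagion under regular variation and asymptotic tail independence. arXiv:1603.09406, 2016.

[9] B. Das and V. Fasen-Hartmann. On heavy-tailed risks under Gaussian copula: the effects of marginal transformation. arXiv:2304.05004, 2023.

[10] B. Das and V. Fasen-Hartmann. Asymptotic independence in higher dimensions and its implications on risk management. arXiv:2406.19186, 2024.

[11] F. Deng, A. N. Vidyashankar and J. F. Collamore. Sharp large deviations and Gibbs conditioning for threshold models in portfolio credit risk. arXiv:2509.19151, 2025.

[12] B. Derrida. A generalization of the random energy model which includes correlations between energies. *J. Physique Lett.* 46:401–407, 1985.

[13] A. Ehrhard. Symétrisation dans l'espace de Gauss. *Math. Scand.* 53:281–301, 1983.

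[14] P. Glasserman, W. Kang and P. Shahabuddin. Large deviations in multifactor portfolio credit risk. *Math. Finance* 17:345–379, 2007.

[15] L. Hua and H. Joe. Strength of tail dependence based on conditional tail expectation. *J. Multivariate Anal.* 123:143–159, 2014.

[16] J.-P. Kahane. Sur le chaos multiplicatif. *Ann. Sci. Math. Québec* 9:105–150, 1985.

[17] T. Mikosch and O. Wintenberger. Precise large deviations for dependent regularly varying sequences. *Probab. Theory Related Fields* 156:851–887, 2013.

[18] E. Nelson. The free Markoff field. *J. Funct. Anal.* 12:211–227, 1973.

[19] H. Ota. Fixed-level calibration of the Cauchy combination test. arXiv:2603.22668, 2026.

[20] A. Sidorenko. A partially ordered set of functionals corresponding to graphs. *Discrete Math.* 131:263–277, 1994.

[21] M. B. Gordy. A risk-factor model foundation for ratings-based bank capital rules. *J. Financ. Intermed.* 12:199–232, 2003.
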